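\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Stable commutator length along random walks]{Quasimorphisms on Kazhdan groups and the growth of stable commutator length along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all orders of growth of stable commutator length along finitely supported symmetric random walks on finitely generated groups. Apart from zero, they are exactly the functions $f$ between $\sqrt n$ and $n/\log n$ such that $f(n)$ is non-decreasing and $f(n)/n$ is non-increasing. Away from the two endpoints, every such function occurs up to asymptotic equivalence. In particular, for every $\frac12<\alpha<1$ there is a Kazhdan group on which commutator length and stable commutator length obey a strong law of large numbers with normalization $n^\alpha$. The main tool transports quasimorphisms to small cancellation quotients of hyperbolic groups with an arbitrarily small increase of the defect.
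\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $G$ be a finitely generated group. A probability measure $\mu$ on $G$ is \emph{admissible} if it is symmetric and its support is a finite generating set. We write $z_n=\omega_0\cdots\omega_{n-1}$ for the random walk whose increments $\omega_i$ are independent with law $\mu$.

A function $\phi:G\to\bR$ is a \emph{quasimorphism} if its \emph{defect}
\[
D(\phi)=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|
\]
is finite. It is \emph{homogeneous} if $\phi(g^k)=k\phi(g)$ for all $g$ and all integers $k$, and $Q(G)$ denotes the space of homogeneous quasimorphisms. Bj\"orklund and Hartnick \cite{BH} proved that for every non-zero $\phi\in Q(G)$ and every admissible $\mu$, the sequence $\phi(z_n)/\sqrt n$ converges in law to a non-degenerate Gaussian. Our subject is the uniform version of this problem: how large can $\phi(z_n)$ be if $\phi$ is chosen after the walk has been observed?

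For $g\in[G,G]$, let $\cl(g)$ be the least number of commutators with product $g$. The \emph{stable commutator length} of $g$ is $\scl(g)=\lim_k\cl(g^k)/k$. Fix a finite set $Z\subseteq G$ which projects to a basis of $H_1(G;\bR)$. Bavard duality \cite{Bav} says that
\begin{equation}\label{bavard}
\scl(g)=\sup\big\{\phi(g)\,:\,\phi\in Q(G),\ D(\phi)\le\tfrac12,\ \phi|_Z=0\big\},
\end{equation}
and we use this formula to define $\scl$ on all of $G$. The groups constructed below are perfect, so for them $Z$ is empty and no convention is involved. The problem is thus to understand $\scl(z_n)$ and its mean
\[
s_\mu(n)=\bE[\scl(z_n)].
\]

We write $f\lesssim f'$ for $f=O(f')$ and $f\ll f'$ for $f=o(f')$. Further, $f\asymp f'$ means $f\lesssim f'\lesssim f$, and $f\sim f'$ means $f/f'\to1$. A function $f:(0,\infty)\to(0,\infty)$ is \emph{quasi-concave} if $f(t)$ is non-decreasing and $f(t)/t$ is non-increasing.

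\subsection{Statement of the main results}
By \cite{BH} and the work of Calegari and Maher \cite{CM}, three kinds of behavior are known to occur. The function $s_\mu$ may vanish. It has order $\sqrt n$ if $Q(G)$ is finite-dimensional and $\scl$ is non-zero. It has order $n/\log n$ on non-elementary hyperbolic groups and mapping class groups. Our first theorem gives the complete list of possibilities.

\begin{theorem}\label{classification}
\begin{enumerate}[\rm(i)]
\item Let $\mu$ be an admissible measure on a finitely generated group on which $\scl$ is not identically zero. Then $s_\mu$ differs by at most $\frac12$ from a quasi-concave function, and
\[
\sqrt n\ \lesssim\ s_\mu(n)\ \lesssim\ \frac{n}{\log n}.
\]
\item Conversely, for every quasi-concave $f$ with $\sqrt n\lesssim f(n)\lesssim n/\log n$, there is a finitely generated group with an admissible measure $\mu$ such that $s_\mu\asymp f$.
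\end{enumerate}
\end{theorem}

The two bounds in (i) are essentially those of \cite{BH,CM}, and the substance of the theorem is (ii). Away from the endpoints we can prescribe the exact asymptotics, and for all admissible measures at once.

Fix a non-trivial perfect torsion-free hyperbolic group $\Gamma$ with Kazhdan's property (T), and an admissible measure $\mu_0$ on $\Gamma$. Such groups exist. For instance, by \cite{Ol93} a torsion-free uniform lattice in $\mathrm{Sp}(2,1)$ has a non-trivial torsion-free hyperbolic quotient onto which its commutator subgroup surjects.

\begin{theorem}\label{sharp}
Let $f$ be quasi-concave with $\sqrt n\ll f(n)\ll n/\log n$. Then $\Gamma$ has a torsion-free quotient $G$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For every admissible measure $\mu$ on $G$ there is $c_\mu>0$ such that
\[
\lim_{n\to\infty}\frac{\scl(z_n)}{f(c_\mu n)}=1\quad\text{in }L^1.
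\]
The convergence is also almost sure if $f(n)\gg\sqrt{n\log n}$.
\item If $\mu$ is the image of $\mu_0$, then $c_\mu=1$, so that $s_\mu\sim f$.
\item We have $\scl\le\cl\le\scl+3$ on $G$. In particular, {\rm(i)} also holds for commutator length.
\end{enumerate}
\end{theorem}

\subsection{General strategy}
On a hyperbolic group, consider quasimorphisms which count the occurrences of words from a dictionary. For each $n$ we allow all dictionaries consisting of about $f(n)$ words of length about $n/f(n)$. A random geodesic of length $m$, with $m$ at most polynomial in $n$, never repeats a word of that length. Hence the best dictionary scores about $f(n)\min\{1,m/n\}$ on it. Quasi-concavity of $f$ means precisely that
\begin{equation}\label{envelope}
f(m)=\sup_n\,f(n)\min\{1,m/n\}.
\end{equation}
For much larger $m$, a martingale estimate bounds the scores by $O(\sqrt m)$.

It remains to find a group on which these quasimorphisms compute $\scl$. We build it as a direct limit of hyperbolic quotients of $\Gamma$. At each step one element is forced to be a product of about as few commutators as the chosen quasimorphisms permit. The difficulty is that the chosen quasimorphisms must survive infinitely many such steps, so we cannot afford to lose a constant factor in their defects at each step. Proposition \ref{step} makes the loss arbitrarily small, and it nearly preserves their values on typical elements.

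\subsection{Growth exponents}
We record two special cases.

\begin{corollary}\label{exponents}
\begin{enumerate}[\rm(i)]
\item For every $\frac12<\alpha<1$ there is a finitely generated Kazhdan group $G_\alpha$ such that, for every admissible measure, $\scl(z_n)/n^\alpha$ converges almost surely to a positive constant.
\item There is a finitely generated group with an admissible measure $\mu$ for which both universal bounds are attained along subsequences:
\[
\liminf_n\frac{s_\mu(n)}{\sqrt n}<\infty\quad\text{and}\quad\limsup_n\frac{s_\mu(n)\log n}{n}>0.
\]
\end{enumerate}
\end{corollary}

The groups in Theorem \ref{sharp} are not finitely presented. We do not know whether a finitely presented group can have an order of growth strictly between $\sqrt n$ and $n/\log n$.

\subsection{Connection to existing work}
Limit theorems for a single quasimorphism have been developed further by Carrasco and Rodriguez-Hertz \cite{CR} and by Corso \cite{Cor}. The growth of $\scl$ along random walks was first studied in \cite{CM}, where it serves as an obstruction to homomorphisms. The idea of fitting a counting quasimorphism to the sample path comes from that paper. Calegari and Walker \cite{CW} found the exact constant in front of $n/\log n$ for free groups, and Dawid \cite{Daw} recently obtained the lower bound $\sqrt n$ for certain random walks on Hamiltonian groups. To our knowledge, no order of growth other than the three listed above had been found.

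The analogous inverse problem for the speed of a random walk was treated by Amir and Vir\'ag \cite{AV} and by Brieussel and Zheng \cite{BZ}. Their examples are amenable, so $\scl$ vanishes on them. Our counting functions are variants of those of Brooks \cite{Bro} and Epstein--Fujiwara \cite{EF}. Muranov \cite{Mur} used small cancellation relations to bound commutator lengths. Direct limits of hyperbolic groups are a classical source of examples \cite{Ol93,OOS}; see \cite{FF} for a recent application to quasimorphisms.

\subsection{Outline of the paper}
Section \ref{universal} contains the estimates which hold on every group, including part (i) of Theorem \ref{classification}. In Section \ref{counting} we evaluate counting quasimorphisms on random geodesics. Section \ref{quotients} explains how to transport quasimorphisms to quotients. In Section \ref{limits} we construct the groups and prove the remaining statements. The appendix supplies the relators used in Section \ref{quotients} and states the results on hyperbolic groups that we quote.

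\section{Estimates valid on every group}\label{universal}

We use the following facts from \cite[Chapter 2]{Cal}. Every quasimorphism $\psi$ has a homogenization $\widehat\psi\in Q(G)$, with $|\psi-\widehat\psi|\le D(\psi)$ and $D(\widehat\psi)\le2D(\psi)$. Every $\phi\in Q(G)$ is a class function and satisfies $|\phi([g,h])|\le D(\phi)$. Hence \eqref{bavard} defines a finite class function with
\[
\scl(g^k)=|k|\scl(g)\quad\text{and}\quad\scl(gh)\le\scl(g)+\scl(h)+\tfrac12.
\]
In particular $\scl(z_n)=O(n)$, and changing one increment changes $\scl(z_n)$ by a bounded amount. The Azuma--Hoeffding inequality and the Borel--Cantelli lemma give
\begin{equation}\label{azuma}
\scl(z_n)=s_\mu(n)+O\big(\sqrt{n\log n}\big)\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{classification}(i)]
Let $m\le n$ and $y=z_m^{-1}z_n$. By \eqref{bavard},
\[
2\scl(z_m)\le\scl(z_my)+\scl(z_my^{-1})+1.
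\]
Both $z_my$ and $z_my^{-1}$ have the law of $z_n$, so $s_\mu(m)\le s_\mu(n)+\frac12$. Next, cut the word $(\omega_0\cdots\omega_{n-1})^m$ into $n$ blocks of length $m$. Each block has the law of $z_m$, so $m\,s_\mu(n)\le n(s_\mu(m)+\frac12)$. These two inequalities show that the quasi-concave function
\[
F(t)=\sup_m s_\mu(m)\min\{1,t/m\}
\]
satisfies $s_\mu(n)\le F(n)\le s_\mu(n)+\frac12$.

The lower bound follows from the central limit theorem of \cite{BH}, applied to one non-zero $\phi$ in \eqref{bavard}.

For the upper bound, choose $b\asymp\log n$ such that $\mu^{*b}$ has at most $\sqrt n$ atoms. Cut the walk into $N=\lfloor n/b\rfloor$ blocks of length $b$ and a remainder, and let $N_y$ be the number of blocks with product $y$. Uniformly over all $\phi$ in \eqref{bavard},
\[
\phi(z_n)=\frac12\sum_y(N_y-N_{y^{-1}})\phi(y)+O(N+b),
\]
and $\phi(y)=O(b)$ for each atom $y$. Since $\bE|N_y-N_{y^{-1}}|\le(2N\mu^{*b}(y))^{1/2}$, the Cauchy--Schwarz inequality gives $s_\mu(n)=O(n^{3/4}\log n+n/\log n)$.
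\end{proof}

The next lemma shows that a finite family of quasimorphisms which is small up to some time remains small afterwards.

\begin{lemma}\label{martingale}
Let $\mu$ be symmetric and finitely supported. Let $\Phi\subseteq Q(G)$ be a finite set of quasimorphisms of defect at most $\frac12$, and put $p=\max_{\phi\in\Phi}|\phi|$. Suppose that $V\ge1$ and that $\bE[p(z_t)^2]\le V^2$ for all $t\le B$. Then, with an absolute constant $C$,
\[
\bE[p(z_m)]\le CV\sqrt{\frac mB\log(2+|\Phi|)}\qquad(m\ge B).
\]
\end{lemma}

\begin{proof}
Write $z_m=y_1\cdots y_q$ as a product of $q=\lceil m/B\rceil$ independent blocks of length at most $B$. The vector $(\phi(z_m))_{\phi\in\Phi}$ has mean zero by symmetry, so it is the sum of its Doob martingale differences $d_1,\dots,d_q$. Since $|\phi(xyx')-\phi(y)-\phi(x'x)|\le\frac12$, we have
\[
\|d_i\|_\infty\le p(y_i)+\bE[p(y_i)]+1.
\]
Put $s=\max\{2,\log|\Phi|\}$, so that $\|\cdot\|_\infty\le\|\cdot\|_s\le e\|\cdot\|_\infty$ on $\bR^\Phi$. Now apply the martingale inequality $\bE\|\sum d_i\|_s^2\le(s-1)\sum\bE\|d_i\|_s^2$, which holds in $\ell^s$ for $s\ge2$ (see \cite{Pin}).
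\end{proof}

\section{Counting quasimorphisms and random geodesics}\label{counting}

In this section $X$ is the Cayley graph of a group $H$ with respect to a finite generating set, where each generator is assigned a positive integer length. We write $|x|=d(1,x)$ and $B(R)=\{h\in H:|h|\le R\}$. Gromov products are denoted by $(x|y)_z$.

We call $X$ \emph{$\delta$-hyperbolic} if all edges have length at most $\delta$ and all geodesic triangles are $\delta$-thin, meaning that points with the same image in the comparison tripod are at distance at most $\delta$. We assume this throughout the section. The Morse lemma \cite[III.H.1.7]{BrH}, applied after dividing the metric by $\delta+\tau$, gives the following statement.
\begin{equation}\label{morse}
\parbox{0.85\textwidth}{A $(\lambda,\tau)$-quasi-geodesic segment is at Hausdorff distance at most $C(\lambda)(\delta+\tau)$ from any geodesic with the same endpoints.}
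\end{equation}
The linear dependence on $\delta$ is essential in what follows.

\subsection{Random geodesics do not repeat}

\begin{definition}
Two pairs of points of $X$ \emph{match} if some $h\in H$ carries the points of the first pair to within $20\delta$ of the points of the second, in one of the two orders. A segment is matched through its pair of endpoints. An \emph{$r$-repeat} in a geodesic consists of two matching subsegments of length at least $r$, at distance at least $r$ from each other.

For $\kappa\ge2$ and a probability measure $\mu$ on $H$, the pair $(X,\mu)$ is \emph{$\kappa$-regular} if $\mu$ is supported in $B(\kappa)$ and, for all $R$, $t$ and $h$,
\[
|B(R)|\le\kappa e^{\kappa R}\quad\text{and}\quad\mu^{*t}(h)\le e^{-t/\kappa}.
\]
\end{definition}

A $\kappa$-regular pair satisfies
\begin{equation}\label{progress}
\bP\big(|z_t|\le t/(2\kappa^2)\big)\le\kappa e^{-t/(2\kappa)}.
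\end{equation}

\begin{lemma}\label{norepeat}
For every $\kappa$ there is $c=c(\kappa)>0$ such that the following holds whenever $(X,\mu)$ is $\kappa$-regular, $r\ge\delta/c$ and $m\ge1$.
\begin{enumerate}[\rm(i)]
\item The probability that some geodesic from $1$ to $z_m$ has an $r$-repeat is at most $m^4e^{-cr}$.
\item Let $V\subseteq H$ be finite. The probability that some geodesic from $1$ to $z_m$ has a subsegment of length at least $r$ which matches $(1,v)$ for some $v\in V$ is at most $(1+|V|)m^4e^{-cr}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants $C_i$ below depend only on $\kappa$. Let $\tau\ge\delta$. By \eqref{progress}, outside an event of probability at most $\kappa m^2e^{-\tau/(2\kappa)}$ we have $d(z_s,z_t)\ge|t-s|/(2\kappa^2)$ for all $s,t\le m$ with $|t-s|\ge\tau$. We work outside this event. By \eqref{morse}, the sample path is at Hausdorff distance at most $C_1\tau$ from any geodesic $\gamma$ from $1$ to $z_m$.

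For $0\le a\le|z_m|$, let $t(a)$ be the first time at which $|z_t|\ge a$. This function is non-decreasing, and
\[
d(z_{t(a)},\gamma(a))\le C_2\tau,\qquad t(b)-t(a)\ge(b-a)/\kappa-1\quad(a\le b).
\]
An $r$-repeat therefore gives times $s<t\le s'<t'$ with $t'-s'\ge r/\kappa-1$ and
\[
z_{s'}^{-1}z_{t'}\in B(C_3\tau)\,(z_s^{-1}z_t)^{\pm1}B(C_3\tau).
\]
For fixed times the two increments are independent, so this has probability at most
\[
2\kappa^2\exp\big(2\kappa C_3\tau-r/\kappa^2+1\big).
\]
Take $\tau=r/(4\kappa^3C_3)$ and sum over the times. This proves (i) for small $c$; the constant factors are absorbed because $r\ge1/c$. The proof of (ii) is the same, with $v$ in place of $z_s^{-1}z_t$.
\end{proof}

\subsection{Dictionaries}
Fix an integer $\ell\ge10^4\delta$. An \emph{$\ell$-dictionary} is a set $A$ of elements $w\in H$ with $\ell\le|w|\le\ell+\delta$. The \emph{cost} of $y\in H$ is $|y|-\ell/4$ if $y\in A$, and $|y|$ otherwise. Let $|g|_A$ be the least total cost of a factorization of $g$, and put
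\[
N_A(g)=\frac4\ell\big(|g|-|g|_A\big),\qquad\psi_A(g)=N_A(g)-N_A(g^{-1}).
\]

\begin{lemma}\label{dictionary}
There is an absolute constant $\Delta\ge1$ such that the following holds.
\begin{enumerate}[\rm(i)]
\item For every $\ell$-dictionary $A$ we have $|\psi_A(g)|\le|g|/\ell$ and $D(\psi_A)\le\Delta$.
\item Suppose that a geodesic $\gamma$ from $1$ to $g$ has no $(\ell/20)$-repeat. Then $|\psi_A(g)|\le|A|$ for every $\ell$-dictionary $A$. Moreover, for every integer $0\le a\le|g|/(\ell+\delta)$ there is an $\ell$-dictionary $A$ with $|A|\le a$ and $\psi_A(g)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cost of $y$ is at least $\frac34|y|$. Hence $0\le N_A(g)\le|g|/\ell$, which gives the first bound.

Take an optimal factorization of $x^{-1}y$ in which every factor outside $A$ is a generator or the inverse of one. Joining the partial products by geodesics gives a path from $x$ to $y$. Since subfactorizations are optimal, this path is a $(\frac43,O(\ell))$-quasi-geodesic. By \eqref{morse}, every $o\in H$ within $2\delta$ of a geodesic $[x,y]$ is within $O(\ell)$ of one of the partial products. Thus
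\[
|x^{-1}y|_A=|x^{-1}o|_A+|o^{-1}y|_A+O(\ell),
\]
with an absolute implied constant. Since $\psi_A(g)=\frac4\ell(|g^{-1}|_A-|g|_A)$, we obtain
\[
\psi_A(x^{-1}y)=\psi_A(x^{-1}o)-\psi_A(y^{-1}o)+O(1).
\]
Choose $o$ within $2\delta$ of all three sides of a triangle and sum over the sides. This bounds the defect.

(ii) The function $b(x)=\frac12(|x|-d(x,g))$ is $1$-Lipschitz, and $b(g)-b(1)=|g|$. Take an optimal factorization of $g$. Call a step from a partial product $x$ to the next one $x'=xw$ \emph{effective} if $b(x')-b(x)$ exceeds the cost of $w$. This forces $w\in A$, and the excess is at most $\ell/4$. Summing over all steps shows that $N_A(g)$ is at most the number of effective steps.

Consider an effective step, and let $\sigma$ be any geodesic from $1$ to $w$. We have
\[
b(x')-b(x)=|w|-(1|x')_x-(x|g)_{x'},
\]
so both Gromov products are less than $\ell/4$. Suppose that $t$ and $|w|-t$ both exceed $\ell/4+2\delta$. Then $x\sigma(t)$ is not within $2\delta$ of $[1,x]$ or of $[x',g]$, so it is within $2\delta$ of $\gamma$. Thinness of the triangle $(1,x,x')$ shows that $|x\sigma(t)|$ differs by at most $\delta$ from $t_0+t$, where $t_0=|x'|-|w|$. Consequently
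\begin{equation}\label{middle}
d\big(x\sigma(t),\gamma(t_0+t)\big)\le5\delta\qquad(\ell/3\le t\le2\ell/3).
\end{equation}

Suppose that the same $w$ is used in two effective steps, with parameters $t_0$ and $t_1$. If $|t_0-t_1|\ge\ell/10$, then \eqref{middle} produces an $(\ell/20)$-repeat. Otherwise, the start of the first step and the end of the second are at distance at most $|w|+\ell/10+10\delta<3\ell/2$. The subfactorization between them costs at least $3\ell/2$, contrary to optimality. Hence $N_A(g)\le|A|$. The same holds for $g^{-1}$, so $|\psi_A(g)|\le|A|$.

For the last claim, choose $a$ consecutive subsegments of $\gamma$ with endpoints in $H$ and lengths in $[\ell,\ell+\delta]$, and let $A$ be the set of their labels. Then $N_A(g)\ge a$. Suppose that $N_A(g^{-1})>0$. Apply \eqref{middle} to an effective step for $g^{-1}$, taking for $\sigma$ a translate of the corresponding subsegment of $\gamma$. We obtain $h\in H$, $t_2\in\bR$ and an interval $J$ of length $\ell/3$ with
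\[
d\big(h\gamma(t),\gamma(t_2-t)\big)\le5\delta\qquad(t\in J).
\]
One end of $J$ is at distance at least $\ell/6$ from $t_2/2$. If $I\subseteq J$ is the interval of length $\ell/20$ at that end, then $\gamma(I)$ and $\gamma(t_2-I)$ form an $(\ell/20)$-repeat. Hence $N_A(g^{-1})=0$ and $\psi_A(g)\ge a$.
\end{proof}

\section{Quasimorphisms on small cancellation quotients}\label{quotients}

The following proposition is the inductive step of our construction. In this section all generators have length one.

\begin{proposition}\label{step}
Let $H$ be a perfect torsion-free hyperbolic group with a finite generating set $S$. Let $1\ne g\in H$, $k\ge1$, $\kappa\ge2$ and $0<\eps<1$. There is a constant $C$ such that for every integer $L\ge C$ there are an epimorphism $H\to\bar H$, $h\mapsto\bar h$, and a set $E\subseteq H$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The group $\bar H$ is non-trivial and torsion-free. It contains elements $\bar u_1,\dots,\bar u_{2k}$ with $\bar g=[\bar u_1,\bar u_2]\cdots[\bar u_{2k-1},\bar u_{2k}]$, and its Cayley graph with respect to $S$ and these elements is $CL$-hyperbolic.
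\item Let $\phi\in Q(H)$ satisfy $D(\phi)\le D\le1$ and $|\phi(g)|\le(2k-1)D$. Then there is $\bar\phi\in Q(\bar H)$ with
\[
D(\bar\phi)\le D+\eps\quad\text{and}\quad|\bar\phi(\bar h)-\phi(h)|\le\eps\quad(h\in E).
\]
\item The set $E$ contains $B(L/C)$. If $\mu$ is supported in $B(\kappa)$ and $\mu^{*t}\le e^{-t/\kappa}$ for all $t$, then $\bP(z_m\notin E)\le m^5e^{-L/C}$ for all $m\ge1$.
\end{enumerate}
\end{proposition}

We first adjoin the required commutators, and then identify the new generators with long elements of $H$.

Both parts use the seminorm $\scl$ on the space $B_1(H)$ of null-homologous finite real combinations of group elements \cite[Section 2.6]{Cal}. If $H$ is perfect, then $B_1(H)$ consists of all combinations, and
\begin{equation}\label{chain}
\scl(h_1+\dots+h_s)=\lim_{M\to\infty}\frac1M\cl(h_1^M\cdots h_s^M).
\end{equation}
In any group, $\scl(h^n-nh)=0$ and $\scl(h+h'-hh')\le\frac12$. Therefore a function whose linear extension is bounded by $2D\cdot\scl$ on $B_1$ is a homogeneous quasimorphism of defect at most $D$.

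\subsection{Adjoining commutators}
Let $F$ be free on $u_1,\dots,u_{2k}$, let $c=[u_1,u_2]\cdots[u_{2k-1},u_{2k}]$, and put
\[
K=H*_{g=c}F.
\]
Since $\langle c\rangle$ is malnormal in $F$, the torsion-free group $K$ is hyperbolic \cite{BF,KM}. We generate it by $S$ and the $u_i$, and we let $\delta$ be a hyperbolicity constant. The next lemma is a standard gluing argument.

\begin{lemma}\label{amalgam}
Every $\phi$ as in Proposition \ref{step}(ii) extends to an element of $Q(K)$ of defect at most $D$.
\end{lemma}

\begin{proof}
We have $\scl_F(c)=k-\frac12$, and the supremum in \eqref{bavard} is attained \cite{Cal}. So there is $\phi'\in Q(F)$ with $D(\phi')\le D$ and $\phi'(c)=\phi(g)$.

Let $x$ be an integral combination of elements of $H$. By \cite[Proposition 2.74]{Cal}, $\scl_K(x)$ is the infimum of $-\chi^-(\Sigma)/2M$ over compact oriented surfaces $\Sigma$ in a classifying space of $K$ whose boundary covers $x$ with degree $M$. Here $\chi^-$ ignores discs and spheres. As classifying space we take those of $H$ and $F$, joined by a cylinder.

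Make $\Sigma$ transverse to the core of the cylinder, and compress it along all curves of degree zero in the preimage of the core. Then discard discs and closed components. These operations do not increase $-\chi^-$. The remaining curves represent non-trivial elements, so they cut $\Sigma$ into pieces none of which is a disc.

On the boundary of a piece $\Sigma'$, the value of $\phi$ or $\phi'$, as appropriate, is at most $-D\chi(\Sigma')$ in absolute value. The contributions of the cutting curves cancel in pairs, so $M|\phi(x)|\le-D\chi(\Sigma)$. Hence $|\phi(x)|\le2D\scl_K(x)$. Extend $\phi$ to $B_1(K)$ by the Hahn--Banach theorem, and then linearly to all combinations of elements of $K$.
\end{proof}

\subsection{Removing the new generators}
For large $L$, let $R_1,\dots,R_{2k}$ be the words given by Proposition \ref{relators} for $K$, $H$ and the $u_i$. Let $\Lambda_i$ be their lines and $C_0$ the constant in that proposition. Put
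\[
\bar H=K/\langle\!\langle R_1,\dots,R_{2k}\rangle\!\rangle.
\]
Each $R_i$ is conjugate to an element of $u_i^{-1}H$, so $H$ surjects onto $\bar H$.

Set $\lambda=\eps/(26000\,C_0)$. Let $E_K$ be the set of $h\in K$ such that no geodesic from $1$ to $h$ has a subsegment of length at least $\lambda L$ which matches a pair of vertices of some $\Lambda_i$. Note that $E_K=E_K^{-1}$.

\begin{lemma}\label{few}
Let $L$ be large. Suppose that $w\in K$ is a product of $p$ elements of $E_K$, and that its image in $\bar H$ is a product of $q$ commutators. Then $w$ is a product of $q$ commutators and at most $\eps(p+q)$ conjugates of powers of the $R_i$.
\end{lemma}

\begin{proof}
Consider compact connected oriented surfaces $\Sigma$ of genus at most $q$, mapped to a presentation complex of $K$ as follows. One boundary circle, called \emph{outer}, reads a concatenation of geodesic words for the $p$ given elements. Every other boundary circle, called \emph{inner}, reads a non-zero power of some $R_i$. Such surfaces exist by hypothesis. Choose one of least genus and, subject to that, with the fewest inner circles. Let $P$ be the sum of the absolute values of the exponents on the inner circles. It suffices to show that $P\le\eps(p+q)$, so assume the contrary.

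There are systems of $b\le2q+P$ arcs, with disjoint interiors and with endpoints at vertices of $\partial\Sigma$, which cut $\Sigma$ into a disc. Each arc has a label in $K$. Choose a system for which the total word length of the labels is least. Lift the boundary of the disc to the Cayley graph of $K$, and replace each of the $2b$ copies of arcs by a geodesic. We obtain a geodesic polygon with
\[
N\le p+P+4b<13P/\eps
\]
sides. Each side is outer, inner, or a copy of an arc. Every inner side lies on a translate of some $\Lambda_i$. The inner sides have total length at least $PL/C_0>2000\lambda LN$. By Lemma \ref{polygon}, some inner side and some other side contain subsegments of length at least $2\lambda L$ whose endpoints are $13\delta$-close. We distinguish three cases according to the type of the other side.

\emph{An outer side.} This contradicts the definition of $E_K$.

\emph{A copy $[x,y]$ of an arc $\alpha$.} The midpoint of the subsegment of $[x,y]$ is within $16\delta$ of a vertex $v$ of the inner side. For large $L$, both $d(x,v)$ and $d(v,y)$ are therefore less than $d(x,y)$. One of the two chords of the disc from $v$ to $x$ and to $y$ separates the two copies of $\alpha$. Cutting along this chord and regluing along $\alpha$ again gives a disc. So we may replace $\alpha$ by an arc with a shorter label, which is a contradiction.

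\emph{An inner side.} By Proposition \ref{relators}(ii), the two sides lie on the same line $h\Lambda_i$. This line is a $(C_0,C_0)$-quasi-geodesic, so for large $L$ the parameter intervals of the two subsegments share an interior integer point. We obtain distinct vertices $v,v'$ of $\partial\Sigma$ which occupy the same position in the cyclic word $R_i$ and are joined by a chord $\beta$ with trivial label.

Cut $\Sigma$ along $\beta$. After deleting the trivial label of $\beta$, each new boundary circle reads a closed path in the cycle labeled by $R_i$. Up to homotopy it therefore reads a power of $R_i$, and we cap it off if the exponent is zero. If $v$ and $v'$ lie on different circles, the genus is unchanged and there are fewer inner circles. If they lie on the same circle and $\beta$ does not separate, the genus drops.

If $\beta$ separates, keep the component containing the outer circle. The new boundary of the other component reads a non-empty subword of a power of $R_i$, of length divisible by $|R_i|$. This word is non-trivial in $K$, so that component is not a disc. It therefore has positive genus or contains another inner circle. In each situation we have contradicted the choice of $\Sigma$.
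\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Put $E=E_K\cap H$. This set contains all elements of length less than $\lambda L$. Lemma \ref{few} with $p=1$ and $q=0$ shows that non-trivial elements of $E$ survive in $\bar H$. The rest of (i) follows from Proposition \ref{relators}(iii).

For (iii), the Cayley graph of $K$ and $\mu$ form a $\kappa'$-regular pair, with $\kappa'$ independent of $L$ and $\mu$. Up to translation by $\langle R_i\rangle$, the line $\Lambda_i$ has $O(Lm)$ pairs of vertices at distance at most $\kappa m+40\delta$. Lemma \ref{norepeat}(ii) gives $\bP(z_m\notin E)=O(Lm^5e^{-c(\kappa')\lambda L})$, as required.

For (ii), extend $\phi$ to $K$ by Lemma \ref{amalgam}. There are homomorphisms $K\to\bR$ which vanish on $H$ and take arbitrary values on the $u_i$. After adding one of them, we may assume that $\phi(R_i)=0$ for all $i$.

Let $h_1,\dots,h_s\in E$, and put $x=\sum h_i$, $w=h_1^M\cdots h_s^M$ and $q=\cl_{\bar H}(\bar w)$. Since $\phi$ vanishes on conjugates of powers of the $R_i$, Lemma \ref{few} gives
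\[
M|\phi(x)|-sD\le|\phi(w)|\le D\big(2q+\eps(Ms+q)\big).
\]
Divide by $M$, let $M\to\infty$ and use \eqref{chain}. By homogeneity and continuity we obtain
\[
|\phi(x)|\le2(D+\eps)\scl_{\bar H}(\bar x)+\eps\|x\|_1
\]
for all $x$ in the space $\bR^{(E)}$ of finite real combinations of elements of $E$.

Embed $\bR^{(E)}$ in $B_1(\bar H)\oplus\bR^{(E)}$ by $x\mapsto(\bar x,x)$. By the Hahn--Banach theorem, $\phi$ extends to a linear functional on the direct sum which is dominated by the seminorm
\[
(y,x)\longmapsto2(D+\eps)\scl_{\bar H}(y)+\eps\|x\|_1.
\]
Its restriction to the first summand is an element $\bar\phi\in Q(\bar H)$ of defect at most $D+\eps$. Its restriction to the second summand is $h\mapsto\phi(h)-\bar\phi(\bar h)$, which is thus bounded by $\eps$ on $E$.
\end{proof}

\section{Direct limits and the proofs of the main theorems}\label{limits}

Throughout this section $f$ is an unbounded quasi-concave function with
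\begin{equation}\label{liminf}
\liminf_n\frac{f(n)\log n}{n}=0.
\end{equation}
We construct non-trivial torsion-free hyperbolic groups and epimorphisms $\Gamma=G_1\to G_2\to\cdots$, and we let $G$ be their direct limit. Elements of $\Gamma$ and measures on $\Gamma$ are identified with their images.

\subsection{Constants}
The group $G_j$ will come with a generating set $S_j$ and a weighted Cayley graph $X_j$, with length function $|\cdot|_j$. We let $S_1$ be the support of $\mu_0$, with all lengths equal to one. The set $S_{j+1}$ will consist of $S_j$ and $2k_j$ new generators, each of length $j+4k_j$. In particular $|\cdot|_{j+1}\le|\cdot|_j$.

Choose $\beta\ge2$ with $2|S_1|e^{-\beta}\le\frac14$. Whatever the $k_j$ are, the sum of $e^{-\beta\cdot\mathrm{length}}$ over all generators and their inverses is at most $\frac12$. The corresponding sum over all words is then at most $2$, so
\begin{equation}\label{growth}
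|B(R)|\le2e^{\beta R}\quad\text{in every }X_j.
\end{equation}

By property (T), the spectral radius of $\mu_0$ is bounded away from $1$ uniformly over all infinite quotients of $\Gamma$. Hence all pairs $(X_j,\mu_0)$ will be $\kappa_0$-regular, where $\kappa_0$ depends only on $(\Gamma,\mu_0)$. By \eqref{progress}, the drift $\lambda_j=\lim_m\bE|z_m|_j/m$ of $\mu_0$ in $X_j$ will lie in $[\lambda_*,1]$, where $\lambda_*=1/(2\kappa_0^2)$. Put
\[
\ell(n)=\Big\lfloor\frac{\lambda_*}{8\Delta}\cdot\frac n{f(n)}\Big\rfloor,\qquad\eps_j=2^{-j-2},\qquad D_j=\tfrac12-2^{-j-1}.
\]
Thus $D_1=\frac14$, $D_{j+1}=D_j+\eps_j$ and $\sum_j\eps_j=\frac14$. The function $\ell$ is non-decreasing, and $\limsup\ell(n)/\log n=\infty$ by \eqref{liminf}.

Finally, fix a sequence $(g_j)$ in $\Gamma$ with $|g_j|_1\le j$ which takes every value infinitely often.

\subsection{The construction}
At the start of step $j$ we have a $\delta_j$-hyperbolic graph $X_j$ and an integer $n_{j-1}$ with
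\begin{equation}\label{scales}
\ell(n_{j-1})\ge10^4j\delta_j.
\end{equation}
We also have finitely many quasimorphisms $\phi^j_{n,A}\in Q(G_j)$ of defect at most $D_j$, indexed by $n_0<n\le n_{j-1}$ and $A\in\cA_n$. For $j=1$ there are none, and we only have to choose $n_0$ large.

If $g_j$ is trivial in $G_j$, replace it by an element of $S_1$ which is not. Put
\[
P_j=\max\Big\{1,\ \max_{n\le n_{j-1},\,A\in\cA_n}|\phi^j_{n,A}(g_j)|\Big\},\qquad k_j=\Big\lceil\frac{P_j}{2D_j}\Big\rceil+1.
\]
Let $C_j$ be the constant of Proposition \ref{step} for $H=G_j$, $S=S_j$, $g=g_j$, $k=k_j$, $\kappa=j+1$ and $\eps=\eps_j$. For a large integer $n_j$, still to be chosen, apply that proposition with $L=\lceil100\,C_j\log n_j\rceil$. This gives $G_{j+1}$, its $2k_j$ new generators, and a set $E_j\subseteq G_j$.

The graph $X_{j+1}$ is bi-Lipschitz to the unweighted Cayley graph, with a constant independent of $n_j$. By Proposition \ref{step}(i) and \eqref{morse}, it is $\delta_{j+1}$-hyperbolic with $\delta_{j+1}\le C_j'\log n_j$, where $C_j'$ is independent of $n_j$. Since $\limsup\ell(n)/\log n=\infty$, we can fix $n_j\ge\max\{2n_{j-1},e^j\}$ such that \eqref{scales} holds for $j+1$. Note that $E_j$ contains every $g$ with $|g|_1\le j$.

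For $n_{j-1}<n\le n_j$ put
\[
j(n)=j\quad\text{and}\quad\theta_n=\frac{f(n)\ell(n)}{\lambda_jn}\le\frac1{8\Delta}.
\]
Let $\cA_n$ be the set of $\ell(n)$-dictionaries $A$ in $X_j$ with $|A|\le\lambda_jn/\ell(n)$. By \eqref{growth},
\begin{equation}\label{number}
\log|\cA_n|=O(n).
\end{equation}
For $A\in\cA_n$, let $\phi^j_{n,A}$ be the homogenization of $\theta_n\psi_A$. By Lemma \ref{dictionary}(i), it has defect at most $\frac14$ and differs from $\theta_n\psi_A$ by at most $\frac18$. Since $\ell(n)\ge j$, it also satisfies $|\phi^j_{n,A}(g_j)|\le1$.

We now have $|\phi^j_{n,A}(g_j)|\le P_j\le(2k_j-1)D_j$ for all $n\le n_j$. Proposition \ref{step}(ii) provides $\phi^{j+1}_{n,A}\in Q(G_{j+1})$ of defect at most $D_{j+1}$ with
\begin{equation}\label{close}
|\phi^{j+1}_{n,A}-\phi^j_{n,A}|\le\eps_j\quad\text{on }E_j.
\end{equation}
This completes step $j$.

The limit $G$ is torsion-free, because every $G_j$ is. It is non-trivial, because otherwise the finite set $S_1$ would already die in some $G_j$. So $G$ is an infinite Kazhdan group, and in particular it is non-amenable.

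Every element lies in $E_j$ for all large $j$. By \eqref{close}, the pointwise limits $\phi_{n,A}=\lim_j\phi^j_{n,A}$ therefore exist. They belong to $Q(G)$ and have defect at most $\frac12$. Put
\[
p_n=\max_{A\in\cA_n}|\phi_{n,A}|\quad\text{and}\quad p=\sup_{n>n_0}p_n.
\]

\begin{lemma}\label{norm}
On $G$ we have $p\le\scl\le\cl\le p+3$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{bavard}, and the second is clear. Let $g\ne1$ in $G$. There are infinitely many $j$ with $g_j=g$. For these we have $g\in E_i$ for all $i\ge j$, so $P_j\le p(g)+1$ by \eqref{close}. Hence
\[
\cl_G(g)\le k_j\le\frac{p(g)+1}{2D_j}+2,
\]
and $2D_j\to1$.
\end{proof}

\subsection{Random walks on the limit}
Let $\mu$ be an admissible measure on $G$. We say that $\mu$ has \emph{type} $\kappa\ge\beta$ if $\mu^{*t}\le e^{-t/\kappa}$ for all $t$, and $\mu$ is the image of a symmetric measure supported in the $\kappa$-ball of $X_1$. By Kesten's theorem every admissible measure has some type. Enlarging $\kappa_0$ to $\max\{\kappa_0,\beta\}$ gives a type for $\mu_0$ which does not depend on $f$.

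\begin{proposition}\label{asymptotics}
For every $\kappa$ there is $\eta>0$, independent of $f$, with the following property. Suppose that $\mu$ has type $\kappa$ and that $\limsup f(n)\log n/n<\eta$. Then there is $c_\mu>0$, with $c_{\mu_0}=1$, such that
\[
\bE\big|\scl(z_m)-f(c_\mu m)\big|=o(f(m))+O(\sqrt m).
\]
\end{proposition}

\begin{proof}
We run the walk on $\Gamma$, using the lift of $\mu$ from the definition of type. Since $G$ is a quotient of each $G_j$, all pairs $(X_j,\mu)$ are $\kappa$-regular. Let $c=c(\kappa)$ be as in Lemma \ref{norepeat}. Choose $\eta$ so small that the hypothesis forces $c\,\ell(n)\ge2000\log n$ for large $n$. By Lemma \ref{norm}, it suffices to prove the estimate with $p$ in place of $\scl$.

\emph{A single scale.} Let $n$ be large, $j=j(n)$ and $m\le n^6$. Let $\Omega_{n,m}$ be the event that $z_m\in E_i$ for all $i\ge j$, and that no geodesic from $1$ to $z_m$ in $X_j$ has an $(\ell(n)/20)$-repeat. By Proposition \ref{step}(iii), Lemma \ref{norepeat}(i) and \eqref{scales},
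\begin{equation}\label{bad}
1-\bP(\Omega_{n,m})\le\sum_{i\ge j}n^{30}n_i^{-100}+n^{24}n^{-100}\le3n^{-70}.
\end{equation}
On $\Omega_{n,m}$ we have $|\phi_{n,A}(z_m)-\theta_n\psi_A(z_m)|\le\frac38$ for all $A\in\cA_n$, by \eqref{close}. Put $T_{j,m}=|z_m|_j/\lambda_j$. Since $\delta_j\le\ell(n)/j$ and $\theta_n\le\frac18$, Lemma \ref{dictionary} shows that on $\Omega_{n,m}$,
\begin{equation}\label{score}
\frac j{j+1}f(n)\min\Big\{1,\frac{T_{j,m}}n\Big\}-1\le p_n(z_m)\le f(n)\min\Big\{1,\frac{T_{j,m}}n\Big\}+1.
\end{equation}

\emph{Small scales.} By \eqref{bad}, \eqref{score} and the deterministic bound $p_n(z_t)=O(t)$, we have $\bE[p_n(z_t)^2]=O(n^2)$ for $t\le n^6$. After enlarging the implied constant, this holds for all $n>n_0$. Lemma \ref{martingale} with $B=n^6$, together with \eqref{number}, gives $\bE[p_n(z_m)]=O(n^{-3/2}\sqrt m)$ for $m\ge n^6$. Summing over $n$, we obtain
\begin{equation}\label{small}
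\bE\Big[\sup_{n<m^{1/6}}p_n(z_m)\Big]=O(\sqrt m).
\end{equation}

\emph{Large scales.} Let $\lambda_j(\mu)=\inf_m\bE|z_m|_j/m$ be the drift of $\mu$ in $X_j$. These numbers decrease to a limit $\lambda_\infty(\mu)$, which is positive by \eqref{progress}. Exchanging two infima shows that $\lambda_\infty(\mu)$ is the drift for the subadditive function $|\cdot|_\infty=\inf_j|\cdot|_j$. Put
\[
c_\mu=\lambda_\infty(\mu)/\lambda_\infty(\mu_0).
\]
For $i\le j$ we have $|z_m|_\infty\le|z_m|_j\le|z_m|_i$. Apply Kingman's theorem to the two outer terms, and let $i\to\infty$. This shows that almost surely
\[
\lim_{m\to\infty}\ \sup_{n\ge m^{1/6}}\Big|\frac{T_{j(n),m}}m-c_\mu\Big|=0.
\]

By \eqref{bad}, with probability $1-O(m^{-11})$ the estimate \eqref{score} holds for all $n\ge m^{1/6}$ simultaneously. Quasi-concavity gives \eqref{envelope}, and also $f(t')\sim f(t)$ whenever $t'\sim t$. Taking $n=\lceil c_\mu m\rceil$ for the lower bound, we conclude that
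\[
\frac1{f(c_\mu m)}\sup_{n\ge m^{1/6}}p_n(z_m)\longrightarrow1
\]
in probability. Since $T_{j,m}\le\kappa m/\lambda_*$, this ratio is uniformly bounded outside the exceptional event. On that event it is $O(m)$. So the convergence holds in $L^1$, and the proposition follows from \eqref{small}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $f(n)\ll n/\log n$, Proposition \ref{asymptotics} applies to every admissible measure on $G$. Since $f(n)\gg\sqrt n$ and $f(c_\mu n)\asymp f(n)$, it gives the convergence in $L^1$, as well as (ii). The almost sure statement then follows from \eqref{azuma}. Part (iii) follows from Lemma \ref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}(ii)]
Suppose first that \eqref{liminf} fails, so that $f(n)\asymp n/\log n$. Then $(\Gamma,\mu_0)$ itself is an example by \cite{CM}. Alternatively, the required lower bound follows from \eqref{progress} and Lemmas \ref{norepeat} and \ref{dictionary}, with $\ell$ a large multiple of $\log n$.

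Now suppose that \eqref{liminf} holds. The number $\eta$ of Proposition \ref{asymptotics} for $\mu_0$ does not depend on $f$. So after multiplying $f$ by a small constant we may assume that $\limsup f(n)\log n/n<\eta$. The resulting group $G$ satisfies
\[
s_{\mu_0}(m)=(1+o(1))f(m)+O(\sqrt m).
\]
Hence $s_{\mu_0}\lesssim f$ and $f(m)\lesssim s_{\mu_0}(m)+\sqrt m$. By \eqref{score}, $\scl$ does not vanish on $G$, so $\sqrt m\lesssim s_{\mu_0}(m)$ by part (i). Thus $s_{\mu_0}\asymp f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponents}]
For (i), apply Theorem \ref{sharp} to $f(t)=t^\alpha$. For (ii), let $f$ be constant until it meets the graph of $\sqrt t$, then proportional to $t$ until it meets the graph of $t/\log t$, and so on alternately. This function is quasi-concave, and Theorem \ref{classification}(ii) applies.
\end{proof}

\appendix
\section{Geodesic polygons and small cancellation words}

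We use the following lemma of Olshanskii \cite[Lemma 25]{Ol91}; see also \cite[Section 3]{OOS}.

\begin{lemma}\label{polygon}
Consider a geodesic $N$-gon in a $\delta$-hyperbolic space. Suppose that some of its sides are marked, and that their total length exceeds $\xi N$, where $\xi\ge3\cdot10^4\delta$. Then some marked side and some other side contain subsegments of length at least $\xi/1000$ whose endpoints are $13\delta$-close, in one of the two orders.
\end{lemma}

Let $K$ be a torsion-free hyperbolic group with a fixed finite generating set. Let $\cR$ be a finite set of geodesic words which is closed under inversion and cyclic permutation. We say that $\cR$ satisfies $C_1(d,\nu,\varrho)$ if the following conditions hold for every $R\in\cR$ and all $Y,Y'\in K$ of length at most $d$.
\begin{enumerate}[(a)]
\item We have $|R|\ge\varrho$.
\item Let $U$ and $U'$ be initial subwords of $R$ and of some $R'\in\cR$. If $U'=YUY'$ and $YRY^{-1}\ne R'$ in $K$, then $|U|,|U'|<\nu|R|$.
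\item Let $U$ and $U'$ be disjoint subwords of $R$. If $U'=YU^{\pm1}Y'$ in $K$, then $|U|,|U'|<\nu|R|$.
\end{enumerate}
The next theorem is due to Olshanskii \cite{Ol93}. For the statement on torsion see also \cite[Lemma 6.3]{Osi}, and for the linear bound see \cite[Section 4]{OOS}.

\begin{theorem}\label{cancellation}
There are $d,\nu,\varrho>0$ and $C$, depending only on $K$ and its generating set, with the following property. If $\cR$ satisfies $C_1(d,\nu,\varrho)$, then $K/\langle\!\langle\cR\rangle\!\rangle$ is torsion-free, and its Cayley graph is hyperbolic with constant at most $C\max_{R\in\cR}|R|$.
\end{theorem}

Relators of the following kind are standard. We include their construction because we need them at every sufficiently large scale $L$.

\begin{proposition}\label{relators}
Let $H\le K$ be non-cyclic and let $u_1,\dots,u_s\in K\setminus H$. There is a constant $C_0$, and for every large integer $L$ there are words $R_1,\dots,R_s$, with the following properties. Here the \emph{line} $\Lambda_i$ is the bi-infinite path through $1$ labeled by the powers of $R_i$.
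\begin{enumerate}[\rm(i)]
\item The word $R_i$ is a shortest word in the conjugacy class of an element of $u_i^{-1}H$. Moreover $L/C_0\le|R_i|\le C_0L$, and $\Lambda_i$ is a $(C_0,C_0)$-quasi-geodesic.
\item Fix $d,\nu>0$ and let $L$ be large. If a subpath of $h\Lambda_i$ of length at least $\nu L$ has both endpoints within $d$ of $\Lambda_{i'}$, then $i=i'$ and $h\in\langle R_i\rangle$.
\item The group $K/\langle\!\langle R_1,\dots,R_s\rangle\!\rangle$ is torsion-free, and its Cayley graph is $C_0L$-hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, ``bounded'' and ``uniform'' mean independent of $L$. By a theorem of Kapovich \cite[Theorem C]{Kap}, every non-cyclic subgroup of $K$ contains a free group of rank two which is quasiconvex and malnormal in $K$. Let $W\le H$ be such a group. Neighborhoods of fixed radius of two distinct cosets of $W$ then intersect in a set of bounded diameter.

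Choose positive words $w_1,\dots,w_s$ of length $L$ in a basis of $W$, such that no word of length $\lceil\sqrt L\,\rceil$ occurs at two different positions among them. Independent uniformly random positive words fail this condition with probability at most $(sL)^22^{-\sqrt L}$. Put $r_i=u_i^{-1}w_i$, and let $\Lambda_i'$ be the path through $1$ labeled by the powers of this word.

Consecutive $w_i$-segments of $\Lambda_i'$ are uniform quasi-geodesics which follow distinct cosets of $W$, since $u_i\notin W$. Hence the Gromov products at the junctions are bounded. By the local-to-global principle, $\Lambda_i'$ is a uniform quasi-geodesic for large $L$.

Let $R_i$ be a shortest word conjugate to $r_i$. Then $|R_i|\asymp L$. The line $\Lambda_i$ is an $|R_i|$-local geodesic, and so a uniform quasi-geodesic \cite[III.H.1.13]{BrH}. This proves (i). Moreover, $\Lambda_i$ is at bounded Hausdorff distance from the corresponding translate of $\Lambda'_i$.

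It therefore suffices to prove (ii) for the $\Lambda'_i$ and $r_i$. Under its hypothesis, a $w_i$-segment of $h\Lambda_i'$ and a $w_{i'}$-segment of $\Lambda'_{i'}$ stay a bounded distance apart along a length comparable to $L$. Hence they follow the same coset of $W$. Since $W$ is undistorted, they share a subpath of length comparable to $L$ in the Cayley tree of that coset. Both words are positive, so they traverse this subpath in the same direction. By the choice of the words, $i=i'$ and the two segments coincide. Thus $h\in\langle r_i\rangle$.

For (iii), let $\cR$ consist of the cyclic permutations of the $R_i^{\pm1}$. These are geodesic words. We check the hypothesis of Theorem \ref{cancellation} for large $L$. Condition (a) is clear.

Suppose that $U'=YUY'$ as in (b), with $U$ or $U'$ of length at least $\nu|R|$. By (ii), the periodic lines reading $R$ from $1$ and $R'$ from $Y^{-1}$ coincide, and they have the same direction. Then $R$ and $Y^{-1}R'Y$ are the same translation by one period, so $YRY^{-1}=R'$. This proves (b).

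A violation of (c) gives an element which carries $U$ to within bounded distance of $U'$. By (ii), this element shifts the line of $R$ by a multiple of $|R|$. However, the midpoints of $U$ and $U'$ are separated along the line by at least $\nu|R|/2$ and at most $|R|-\nu|R|/2$. This is impossible for large $L$.
\end{proof}

\begin{thebibliography}{OOS}

\bibitem[AV]{AV} G. Amir and B. Vir\'ag, \emph{Speed exponents of random walks on groups}, Int. Math. Res. Not. (2017), 2567--2598.

\bibitem[Bav]{Bav} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. 37 (1991), 109--150.

\bibitem[BF]{BF} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101; addendum, ibid. 43 (1996), 783--788.

\bibitem[BH]{BH} M. Bj\"orklund and T. Hartnick, \emph{Biharmonic functions on groups and limit theorems for quasimorphisms along random walks}, Geom. Topol. 15 (2011), 123--143.

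\bibitem[BrH]{BrH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BZ]{BZ} J. Brieussel and T. Zheng, \emph{Speed of random walks, isoperimetry and compression of finitely generated groups}, Ann. of Math. 193 (2021), 1--105.

\bibitem[Bro]{Bro} R. Brooks, \emph{Some remarks on bounded cohomology}, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 53--63.

\bibitem[Cal]{Cal} D. Calegari, \emph{scl}, MSJ Memoirs 20, Math. Soc. Japan, 2009.

\bibitem[CM]{CM} D. Calegari and J. Maher, \emph{Statistics and compression of scl}, Ergodic Theory Dynam. Systems 35 (2015), 64--110.

\bibitem[CW]{CW} D. Calegari and A. Walker, \emph{Random rigidity in the free group}, Geom. Topol. 17 (2013), 1707--1744.

\bibitem[CR]{CR} P. D. Carrasco and F. Rodriguez-Hertz, \emph{Thermodynamic formalism for quasimorphisms: bounded cohomology and statistics}, arXiv:2504.06054.

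\bibitem[Cor]{Cor} E. Corso, \emph{Large deviations for random walks generated by countable groups: a unified approach}, arXiv:2610.39033.

\bibitem[Daw]{Daw} A. Dawid, \emph{Random Hamiltonians II: A central limit theorem and the Hofer geometry of random walks}, arXiv:2608.07673.

\bibitem[EF]{EF} D. Epstein and K. Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology 36 (1997), 1275--1289.

\bibitem[FF]{FF} F. Fournier-Facio, \emph{Profinite isomorphisms, stable commutator length, and fixed point properties}, arXiv:2603.12095.

\bibitem[Kap]{Kap} I. Kapovich, \emph{A non-quasiconvexity embedding theorem for hyperbolic groups}, Math. Proc. Cambridge Philos. Soc. 127 (1999), 461--486.

\bibitem[KM]{KM} O. Kharlampovich and A. Myasnikov, \emph{Hyperbolic groups and free constructions}, Trans. Amer. Math. Soc. 350 (1998), 571--613.

\bibitem[Mur]{Mur} A. Muranov, \emph{Finitely generated infinite simple groups of infinite square width and vanishing stable commutator length}, J. Topol. Anal. 2 (2010), 341--384.

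\bibitem[Ol1]{Ol91} A. Yu. Olshanskii, \emph{Periodic quotient groups of hyperbolic groups}, Math. USSR-Sb. 72 (1992), 519--541.

\bibitem[Ol2]{Ol93} A. Yu. Olshanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem[OOS]{OOS} A. Yu. Olshanskii, D. Osin and M. Sapir, \emph{Lacunary hyperbolic groups}, Geom. Topol. 13 (2009), 2051--2140.

\bibitem[Osi]{Osi} D. Osin, \emph{Small cancellations over relatively hyperbolic groups and embedding theorems}, Ann. of Math. 172 (2010), 1--39.

\bibitem[Pin]{Pin} I. Pinelis, \emph{Optimum bounds for the distributions of martingales in Banach spaces}, Ann. Probab. 22 (1994), 1679--1706.

\end{thebibliography}

\end{document}
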